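# Optimal low-rank approximation bounds for the Subsampled Randomized Hadamard Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the worst-case accuracy of low-rank approximation with the Subsampled Randomized Hadamard Transform (SRHT). For target rank $k$ and failure probability $\delta$, no guarantee is possible with fewer than order $(k+\ln\frac1\delta)\ln\frac k\delta$ samples. Once the number of samples $r$ passes this threshold, projecting $A$ onto the sketch gives squared spectral error at most $2\|A-A_k\|_2^2+O(1/r)\|A-A_k\|_F^2$ and squared Frobenius error at most $(1+O(k/r))\|A-A_k\|_F^2$. These bounds have the same form as those for a Gaussian sketch and contain no logarithmic factor. We also give sharp bounds for the rank-$k$ truncation. In particular, it attains relative Frobenius error $1+\varepsilon$ with
$$\Theta\big((k+\ln\tfrac1\delta)\ln\tfrac k\delta+k\varepsilon^{-1}+\varepsilon^{-1/2}\ln^{3/2}\tfrac1\delta\big)$$
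samples. This sharpens the main theorem of Boutsidis and Gittens and its later refinement by Cohen, Nelson and Woodruff.

**Key words.** low-rank approximation, Hadamard transform, randomized algorithms, lower bounds.

## 1. Introduction

A standard way to approximate a large matrix $A\in\mathbb R^{m\times n}$ is to multiply it by a random $n\times r$ matrix and then project $A$ onto the range of the product [12]. The error is well understood when the random matrix is Gaussian, but the product then costs $O(mnr)$ operations. Woolfe, Liberty, Rokhlin and Tygert [21] reduced this to $O(mn\log r)$ with a structured transform. We study the Hadamard version, which goes back to Ailon and Chazelle [1].

**Definition 1.1 (Walsh–Hadamard matrix).** Let $H_1=[1]$ and $H_{2n}=\begin{bmatrix}H_n&H_n\\H_n&-H_n\end{bmatrix}$. For $n$ a power of two, $H=n^{-1/2}H_n$ is the normalized Walsh–Hadamard matrix.

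**Definition 1.2 (SRHT).** For $r\le n$, an SRHT is the $r\times n$ matrix $\Theta=\sqrt{n/r}\,RHD$. Here $D$ is diagonal with independent uniform signs. The matrix $R$ is independent of $D$ and consists of $r$ rows of $I_n$ drawn uniformly without replacement.

Because of a coupon-collector obstruction, the SRHT needs order $k\ln k$ samples to capture a $k$-dimensional subspace [20]. Existing high-probability analyses, including that of Boutsidis and Gittens [6], pay this logarithm twice: once in the minimum number of samples and again in the error bound. We show that it need not multiply the Frobenius norm of the tail in the error bound. We then identify the terms that do remain and prove that they are necessary.

### 1.1. Beyond the SRHT

The upper bounds use the entries of $H$ only in Lemma 4.3. They therefore hold for any real orthogonal matrix with entries bounded by $\mu/\sqrt n$, with constants depending on $\mu$. This covers the cosine and Hartley transforms for every $n$. The lower bounds are stated for the Hadamard matrix.

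### 1.2. Roadmap

Section 2 states the main theorem and compares it with earlier work. Section 3 states the matching lower bounds. Section 4 develops the probabilistic tools, including a self-normalized bound for approximate matrix multiplication. Section 5 proves the two theorems.

### 1.3. Preliminaries

Let $\sigma_1\ge\dots\ge\sigma_n\ge0$ be the singular values of $A$, padded with zeros, and let $v_1,\dots,v_n$ be corresponding orthonormal right singular vectors. Put
$$V_j=[v_1,\dots,v_j],\qquad A_j=AV_jV_j^T,\qquad \tau_j=\|A-A_j\|_F .$$
The subscript $\xi$ stands for either $2$ or $F$, and we set $k_2=1$, $k_F=k$. For a random matrix $X$, let $\|X\|_{\xi,q}=(\mathbb E\|X\|_\xi^q)^{1/q}$. We write $a\lesssim b$ when $a$ is at most an absolute constant times $b$. The symbols $\epsilon_j$ denote independent uniform signs.

We use two standard facts.

- If $X_1X_2^T=0$, then $\|X_1+X_2\|_\xi^2\le\|X_1\|_\xi^2+\|X_2\|_\xi^2$.
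- If $\operatorname{rank}X\le k$, then $\sigma_i(A-X)\ge\sigma_{i+k}(A)$ (Weyl's inequality).

Throughout, $k\ge1$ is the target rank, $0<\delta\le1/4$, and
$$L=\ln(1/\delta),\qquad r_0=(k+L)\ln(k/\delta).$$

## 2. Low-rank matrix approximation using SRHTs

The algorithm is the one analyzed in [6], so its running time is unchanged. Form $Y=A\Theta^T$, and let $Q$ have orthonormal columns whose span contains the range of $Y$. The two approximations are $YY^\dagger A$, of rank at most $r$, and $\tilde A_k=Q(Q^TA)_k$, of rank at most $k$.

**Theorem 2.1.** *There are absolute constants $C,c>0$ with the following property. Let $A\in\mathbb R^{m\times n}$ with $n$ a power of two, let $Cr_0\le r\le n$, and put $d=\lfloor cr/\ln(r/\delta)\rfloor$. Then $d\ge2k$, and with probability at least $1-\delta$ the following hold simultaneously:*
$$\|A-YY^\dagger A\|_F^2\le\Big(1+\frac{Ck}r\Big)\tau_k^2,\tag{i}$$
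$$\|A-\tilde A_k\|_F^2\le\Big(1+\frac{Ck}r+\frac{CL^3}{r^2}\Big)\tau_k^2,\tag{ii}$$
$$\|A-YY^\dagger A\|_2^2\le2\sigma_{d+1}^2+\frac Cr\,\tau_d^2,\tag{iii}$$
$$\|A-\tilde A_k\|_2^2\le\sigma_{k+1}^2+\frac Cr\,\tau_k^2+\frac{Cr_0}r\,\sigma_{d+1}^2.\tag{iv}$$
*On the same event, the right-hand sides of (ii) and (iv) bound the forward error $\|A_k-YY^\dagger A\|_\xi^2$ for $\xi=F$ and $\xi=2$, respectively.*

The proof is in Section 5.2. Forward bounds for $\tilde A_k$ follow from the triangle inequality. No bound involves $n$ or the rank of $A$. We have not optimized the constants.

Since $d\ge k$, bound (iii) implies
$$\|A-YY^\dagger A\|_2^2\le 2\sigma_{k+1}^2+C\tau_k^2/r$$
over the whole range of $r$. Since $\sigma_{d+1}^2\le\tau_k^2/(d-k)$, the last term of (iv) is absorbed by the middle one once $r\gtrsim r_0\ln(k/\delta)$. In that range
$$\|A-\tilde A_k\|_2^2\le\sigma_{k+1}^2+O(1/r)\,\tau_k^2 .$$

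### 2.1. Detailed comparison to prior work

**2.1.1. Boutsidis and Gittens [6].** Improving on [12, 17], they obtain relative Frobenius error $1+\varepsilon$ with $r$ of order $\varepsilon^{-1}(k+\ln(n/\delta))\ln(k/\delta)$. For $A$ of rank $\rho$, their squared spectral error bound has order
$$\Big(1+\frac{\ln(n/\delta)\ln(\rho/\delta)}r\Big)\sigma_{k+1}^2+\frac{\ln(\rho/\delta)}r\,\tau_k^2 .$$
Theorem 2.1 removes these logarithms from the spectral error. In the sample size, it separates $\varepsilon^{-1}$ from $\ln(k/\delta)$.

**2.1.2. Cohen, Nelson and Woodruff [7].** To our knowledge theirs is the best previous spectral bound for the SRHT. With $r$ of order $\varepsilon^{-1}(k+\ln\frac1{\varepsilon\delta})\ln(k/\delta)$, they obtain squared error
$$(1+\varepsilon)\sigma_{k+1}^2+(\varepsilon/k)\,\tau_k^2 .$$
For the same $r$, bound (iv) gives the same first term and a coefficient of $\tau_k^2$ smaller by a factor of at least order $\ln(k/\delta)$. This is a gain even for constant $\delta$.

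Their result applied at rank $d$ gives $\sigma_{d+1}^2+\tau_d^2/d$ for the untruncated error, up to constants. Bounds of this shape are also known for ridge leverage score sampling [16] and for recovery from random function values [14]. Bound (iii) replaces $\tau_d^2/d$ by $\tau_d^2/r$.

**2.1.3. Second-moment bounds.** The argument of Sarlós [19] and Drineas et al. [9] combines a subspace embedding with Markov's inequality. With the embedding bound of [7], it gives relative Frobenius error $1+\varepsilon$ for $r$ of order $r_0+k/(\varepsilon\delta)$. Thus (i) and (ii) are known for constant $\delta$. What is new in them is the optimal dependence on $\delta$.

**2.1.4. Other sketches and random inputs.** For Gaussian sketches see [12], and see [10] for sharp formulas for the mean error. Yang [22] shows that a second Hadamard round gives a subspace embedding of dimension $O(k/\varepsilon^2)$ with constant probability, but this is a different transform. Yang [23] also shows that the mean Frobenius error of the SRHT approaches the Gaussian one when the right singular vectors are Haar distributed and the sketch width is fixed. Theorem 2.1 applies to every fixed input.

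## 3. Lower bounds

In this section $Q$ is a basis for the range of $Y$. All our examples are invertible, so $Y$ has full column rank. Note that $\|A-\tilde A_k\|_\xi\ge\|A-YY^\dagger A\|_\xi$.

**Theorem 3.1.** *Let $n\ge16\max\{r,k\}$ be a power of two. Let $t\ge2$ be the smallest power of two with $t\ge8r/\ln(r/\delta)$.*

*(a) Suppose $r<k$ or $r\le r_0/64$. For every $M>0$ there is an $A$ with $\|A-YY^\dagger A\|_2>M\tau_k$ with probability greater than $\delta$.*

*(b) Suppose $r\ge k$. There is an $A$ such that, for every outcome of $\Theta$,*
$$\|A-YY^\dagger A\|_2^2\ge\sigma_{k+1}^2+\frac{\tau_k^2}{4r},\qquad\|A-\tilde A_k\|_F^2\ge\Big(1+\frac k{4r}\Big)\tau_k^2 .$$
*If $n\ge4r^2/k$, the second inequality also holds with $YY^\dagger A$ in place of $\tilde A_k$.*

*(c) Suppose $r\ge Cr_0$. There is an $A$ with $\tau_k^2\le t\sigma_{k+1}^2$ such that, with probability greater than $\delta$,*
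$$\|A-\tilde A_k\|_2^2\ge\Big(1+\frac{r_0}{100r}\Big)\sigma_{k+1}^2,\qquad\|A-\tilde A_k\|_F^2\ge\Big(1+\frac{L^3}{1600r^2}\Big)\tau_k^2 .$$

*(d) For any $\sigma_1\ge\dots\ge\sigma_n>0$ there is an $A$ with these singular values such that, with probability greater than $\delta$,*
$$\|A-YY^\dagger A\|_2^2\ge\tfrac1{10}\big(\sigma_t^2+\min\{\sigma_1^2,\ \tau_t^2/r\}\big).$$

The proof is in Section 5.3. Part (a) shows that the hypothesis on $r$ in Theorem 2.1 is necessary up to a constant. Parts (b) and (c) show that each term of (i), (ii) and (iv) is attained in the worst case.

Part (d) gives more for (iii). The indices $t$ and $d$ have the same order, and the error never exceeds $\sigma_1$. So (iii) is sharp for *every* spectrum, up to constant factors in the bound and in the index. We do not claim this spectrum-by-spectrum sharpness for the other three bounds.

**Corollary 3.2.** *Let $0<\varepsilon\le1$. The least $r$ for which $\|A-\tilde A_k\|_F\le(1+\varepsilon)\tau_k$ holds with probability at least $1-\delta$, for all powers of two $n\ge r$ and all $A$, is*
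$$\Theta\Big(r_0+\frac k\varepsilon+\frac{L^{3/2}}{\sqrt\varepsilon}\Big).$$
*For $YY^\dagger A$ in place of $\tilde A_k$, it is $\Theta(r_0+k/\varepsilon)$.*

*Proof.* Sufficiency follows from (i) and (ii). Parts (a) and (b) force $r\gtrsim r_0+k/\varepsilon$. Enlarging the sample cannot increase the Frobenius error of $\tilde A_k$. We may therefore apply (c) with sample size $\max\{r,\lceil Cr_0\rceil\}\lesssim r$, which gives $r\gtrsim L^{3/2}/\sqrt\varepsilon$. ∎

## 4. Matrix computations with SRHT matrices

The usual analysis inverts $V_k^T\Theta^T$ by its pseudoinverse and then bounds $\|(A-A_k)\Theta^T\|_2$. That norm can be large, because the sample may over-represent a few directions of the tail. We use a different right inverse, one that damps those directions. It is constructed in Lemma 4.6.

### 4.1. Rademacher series

We need a moment bound in which the moment order multiplies only a weak variance parameter. Inequalities of this kind are due to Bandeira, Boedihardjo and van Handel [3]. The proof below splits multiplication into creation and annihilation operators, an approach to matrix concentration developed by Bandeira et al. [4]. We claim no novelty for this lemma and prove the form we need.

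**Lemma 4.1.** *Let $X=\sum_j\epsilon_jM_j$ with fixed $M_j\in\mathbb R^{q\times k}$. Put*
$$s_1^2=\Big\|\sum_jM_j^TM_j\Big\|_2,\qquad s_2^2=\Big\|\sum_jM_jM_j^T\Big\|_2,\qquad\nu=\max_{\|w\|_2=1}\Big\|\sum_jw_jM_j\Big\|_F .$$
*For every integer $p\ge1$,*
$$\|X\|_{2,2p}\le k^{1/(2p)}\big(s_1+s_2+2\nu\sqrt p\big).$$

*Proof.* Expand a vector-valued function of the signs as $f=\sum_{\mathcal S}f_{\mathcal S}\prod_{j\in\mathcal S}\epsilon_j$. Its norm is given by $\|f\|^2=\mathbb E\|f\|_2^2=\sum_{\mathcal S}\|f_{\mathcal S}\|_2^2$. Multiplication by $X$ equals $X_++X_-$, where
$$(X_+f)_{\mathcal T}=\sum_{j\in\mathcal T}M_jf_{\mathcal T\setminus j},\qquad(X_-f)_{\mathcal T}=\sum_{j\notin\mathcal T}M_jf_{\mathcal T\cup j}.$$
Let $f$ have degree at most $p$. Expanding the square gives
$$\|X_+f\|^2=\sum_{\mathcal S}\sum_{j\notin\mathcal S}\|M_jf_{\mathcal S}\|_2^2+\sum_{\mathcal R}\ \sum_{i,j\notin\mathcal R,\ i\ne j}\langle M_jf_{\mathcal R\cup i},\,M_if_{\mathcal R\cup j}\rangle .$$
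The first sum is at most $s_1^2\|f\|^2$.

In the second sum we may add the nonnegative terms with $i=j$. Fix $\mathcal R$, write $h_i=f_{\mathcal R\cup i}$ for $i\notin\mathcal R$, and set $\Phi_{abc}=\sum_i(M_i)_{ab}(h_i)_c$. By Cauchy–Schwarz and the definition of $\nu$,
$$\sum_{i,j}\langle M_jh_i,M_ih_j\rangle=\sum_{a,b,c}\Phi_{abc}\Phi_{acb}\le\sum_{a,b,c}\Phi_{abc}^2\le\nu^2\sum_i\|h_i\|_2^2 .$$
Summing over $\mathcal R$ counts each $f_{\mathcal S}$ exactly $|\mathcal S|\le p$ times. Hence $\|X_+f\|\le(s_1+\nu\sqrt p)\|f\|$.

The operator $X_-$ lowers the degree and is the adjoint of $(X^T)_+$. Therefore
$$\|X_-f\|^2=\langle f,(X^T)_+X_-f\rangle\le(s_2+\nu\sqrt p)\,\|f\|\,\|X_-f\| .$$
So multiplication by $X$, and likewise by $X^T$, has norm at most $s_1+s_2+2\nu\sqrt p$ on functions of degree at most $p$. Each multiplication raises the degree by at most one. The claim now follows from
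$$\|X\|_2^{2p}\le\operatorname{tr}(X^TX)^p=\sum_{i=1}^k\|\cdots X^TXe_i\|_2^2,$$
where each product has $p$ alternating factors. ∎

**Corollary 4.2.** *Let $p\ge1$ be an integer. For any fixed matrix $M$,*
$$\|M\epsilon\|_{2,2p}\le\|M\|_F+3\sqrt p\,\|M\|_2 .\tag{4.1}$$
*Let $G=[g_1,\dots,g_r]$ and $Z=[z_1,\dots,z_r]\in\mathbb R^{k\times r}$ be fixed, with $\alpha=\max_j\|g_j\|_2$ and $\beta=\max_j\|z_j\|_2$. If $p\ge\ln k$, then*
$$\Big\|\sum_j\epsilon_jg_jz_j^T\Big\|_{\xi,2p}\le2\sqrt{k_\xi}\,\alpha\|Z\|_2+6\sqrt p\,\beta\|G\|_2 .\tag{4.2}$$

*Proof.* For (4.1), apply Lemma 4.1 to the columns of $M$. Then $s_1=\|M\|_F$ and $s_2=\nu=\|M\|_2$.

For $M_j=g_jz_j^T$ we have $s_1\le\alpha\|Z\|_2$ and $s_2\le\beta\|G\|_2$. Also $\nu\le\beta\|G\|_2$, because $\|G\operatorname{diag}(w)Z^T\|_F\le\|G\|_2\,\beta\,\|w\|_2$. Since $k^{1/(2p)}\le2$, this proves (4.2) for $\xi=2$.

For $\xi=F$, apply (4.1) to the matrix with columns $\operatorname{vec}(M_j)$. Its spectral norm is $\nu$, and its Frobenius norm is at most $\alpha\|Z\|_F\le\sqrt k\,\alpha\|Z\|_2$. ∎

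The important feature of (4.2) is that $\sqrt p$ does not multiply $\alpha$.

### 4.2. SRHTs applied to orthonormal matrices

It is convenient to sample with replacement. Draw $i_1,\dots,i_r$ independently and uniformly from $\{1,\dots,n\}$, and let $\hat\Theta$ have rows $\theta_j^T=\sqrt{n/r}\,e_{i_j}^THD$. Given $D$, the $\theta_j$ are i.i.d. and $\mathbb E[\hat\Theta^T\hat\Theta\mid D]=I$.

Extend the set $\{i_1,\dots,i_r\}$ uniformly at random to a set of $r$ distinct indices. By symmetry the result is a uniform $r$-subset. We may therefore couple the two matrices so that
$$\operatorname{range}(\hat\Theta^T)\subseteq\operatorname{range}(\Theta^T).\tag{4.3}$$

For the rest of this section, $p\ge\ln r$ is a positive integer and $V\in\mathbb R^{n\times k}$ has orthonormal columns. We put
$$Z=V^T\hat\Theta^T=[z_1,\dots,z_r],\qquad\gamma^2=p(k+p)/r .$$
The next two lemmas are essentially known [7, 20]. The second uses Rudelson's argument [18].

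**Lemma 4.3 (Row norms).** *If $M$ has $n$ rows and $\|M\|_2\le1$, then*
$$\Big\|\max_{j\le r}\|M^T\theta_j\|_2\Big\|_{L_{4p}}\le6\sqrt{(\|M\|_F^2+p)/r}.$$

*Proof.* Given $i_j$, the vector $\sqrt r\,\theta_j$ has independent uniform signs. Bound the maximum of the $4p$-th powers by their sum and apply (4.1). This gives the bound $r^{1/(4p)}r^{-1/2}(\|M\|_F+3\sqrt{2p})$. Finish with $r^{1/(4p)}\le e^{1/4}$ and Cauchy–Schwarz. ∎

**Lemma 4.4 (Subspace embedding).** *If $\gamma\le1/200$, then $\|ZZ^T-I\|_{2,2p}\le200\gamma$ and $\|Z\|_{2,4p}\le2$.*

*Proof.* Let $x=\|ZZ^T-I\|_{2,2p}$, so that $\|Z\|_{2,4p}^2\le1+x$. Symmetrize conditionally on $D$. Then apply (4.2) with $G=Z$, Cauchy–Schwarz, and Lemma 4.3:
$$x\le2\Big\|\sum_j\epsilon_jz_jz_j^T\Big\|_{2,2p}\le16\sqrt p\,\Big\|\max_j\|z_j\|_2\Big\|_{L_{4p}}\|Z\|_{2,4p}\le96\gamma\sqrt{1+x}.$$
Since $96\gamma\le1/2$, this forces $x\le1$. Both claims follow. ∎

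### 4.3. SRHTs applied to general matrices

Let $B\in\mathbb R^{n\times q}$ satisfy $B^TV=0$ and $\|B\|_2\le1$. With $b_j=B^T\theta_j$, define
$$S=\sum_jb_jb_j^T,\qquad N=\sum_jb_jz_j^T .$$
Thus $N$ is the sketched version of the product $B^TV=0$. We measure it relative to the sketched Gram matrix $S$, which allows us to avoid bounding $\|S\|_2$. The symmetrization below is modeled on the offset argument of Liang, Rakhlin and Sridharan [15].

**Lemma 4.5 (Self-normalized matrix multiplication).** *If $\gamma\le1/200$, then*
$$\big\|(2I+S)^{-1/2}N\big\|_{\xi,2p}^2\lesssim\frac{k_\xi\|B\|_F^2+p(k+p)}r .$$

*Proof.* For $T\succ0$ let $\phi(T,N)=\|T^{-1/2}N\|_\xi^2$. For $\xi=2$ and $\xi=F$, respectively, this equals
$$\sup_{\|x\|_2=1,\ y}\big(2y^TNx-y^TTy\big)\qquad\text{and}\qquad\sup_U\ \operatorname{tr}\big(2U^TN-U^TTU\big).$$
Hence $\phi$ is jointly convex, and it is nonincreasing in $T$ for the semidefinite order.

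Let $S',N'$ come from an independent sample of indices with the same $D$, and let $\mathbb E'$ average over that sample. Then $\mathbb E'S'=B^TB\preceq I$ and $\mathbb E'N'=0$. By monotonicity and Jensen's inequality,
$$\phi(2I+S,N)^p\le\phi(I+S+\mathbb E'S',\,N-\mathbb E'N')^p\le\mathbb E'\,\phi(I+S+S',\,N-N')^p .$$

Put $N_\epsilon=\sum_j\epsilon_jb_jz_j^T$, and define $N'_\epsilon$ similarly. Exchange the $j$th indices of the two samples whenever $\epsilon_j=-1$. This preserves their joint law, leaves $S+S'$ unchanged, and turns $N-N'$ into $N_\epsilon-N'_\epsilon$. The triangle inequality and monotonicity give
$$\phi(I+S+S',N_\epsilon-N'_\epsilon)^{1/2}\le\phi(I+S,N_\epsilon)^{1/2}+\phi(I+S',N'_\epsilon)^{1/2}.$$
Consequently
$$\big\|(2I+S)^{-1/2}N\big\|_{\xi,2p}\le2\Big\|\sum_j\epsilon_jg_jz_j^T\Big\|_{\xi,2p},\qquad g_j=(I+S)^{-1/2}b_j .$$

The $g_j$ do not depend on the signs $\epsilon_j$. They satisfy $\|g_j\|_2\le\|b_j\|_2$ and $\sum_jg_jg_j^T=S(I+S)^{-1}\preceq I$. Apply (4.2) conditionally on $\hat\Theta$, and then Cauchy–Schwarz. The right-hand side above is at most
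$$4\sqrt{k_\xi}\,\Big\|\max_j\|b_j\|_2\Big\|_{L_{4p}}\|Z\|_{2,4p}+12\sqrt p\,\Big\|\max_j\|z_j\|_2\Big\|_{L_{4p}}.$$
By Lemmas 4.3 and 4.4, the square of this quantity is
$$\lesssim\frac{k_\xi(\|B\|_F^2+p)+p(k+p)}r .$$
The lemma follows because $k_\xi\le k$. ∎

**Lemma 4.6 (A damped right inverse).** *There is an absolute constant $K\ge1$ with the following property. Suppose*
$$r\ge K\big(\|B\|_F^2+p(k+p)\big).$$
*Then with probability at least $1-3e^{-2p}$ there is a matrix $W\in\mathbb R^{n\times k}$, with columns in $\operatorname{range}(\Theta^T)$, such that*
$$V^TW=I_k,\qquad\|B^TW\|_\xi^2\le K\,\frac{k_\xi\|B\|_F^2+p(k+p)}r\quad(\xi=2,F).$$
*In particular, $\|B^TW\|_2\le1$.*

*Proof.* Let $X=(2I+S)^{-1/2}N$. By Markov's inequality, with probability at least $1-3e^{-2p}$ none of $\|ZZ^T-I\|_2$, $\|X\|_2$, $\|X\|_F$ exceeds $e$ times its $L_{2p}$ norm. For $K$ large, Lemmas 4.4 and 4.5 then give
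$$T:=ZZ^T-X^TX\succeq\tfrac12I .$$

Let $M=B^T\hat\Theta^T$, so that $S=MM^T$ and $N=MZ^T$. Define
$$J=I_r-M^T(2I+S)^{-1}M,\qquad W=\hat\Theta^TJZ^TT^{-1}.$$
By (4.3), the columns of $W$ lie in $\operatorname{range}(\Theta^T)$. Since $ZJZ^T=T$, we have $V^TW=I$. Since $MJ=2(2I+S)^{-1}M$, we have
$$B^TW=2(2I+S)^{-1/2}XT^{-1}.$$
Hence $\|B^TW\|_\xi^2\le8\|X\|_\xi^2$. Lemma 4.5 completes the proof, after enlarging $K$ if necessary. ∎

## 5. Proofs of the main theorems

### 5.1. Preliminaries

We first bound the error of the rank-$k$ truncation by the error on $A_k$. The Frobenius part of the next lemma is standard [5]. For the spectral norm, the argument in [5] loses a factor of $2$ in front of $\sigma_{k+1}^2$, and Gu's bound [11] has $\|E\|_F^2$ in place of $3\|E\|_2^2$. Neither suffices for (iv). The shift of the spectrum by $\sigma_{k+1}^2$ used below appears in [8] for the untruncated projection.

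**Lemma 5.1 (Truncation).** *Let $Q$ have orthonormal columns. Put $P=QQ^T$, $\tilde A_k=Q(Q^TA)_k$ and $E=(I-P)A_k$. Then*
$$\|A-\tilde A_k\|_F^2\le\tau_k^2+\|E\|_F^2,\qquad\|A-\tilde A_k\|_2^2\le\sigma_{k+1}^2+3\|E\|_2^2 .$$

*Proof.* Among matrices of rank at most $k$ with columns in the range of $Q$, the matrix $\tilde A_k$ minimizes the Frobenius distance to $A$. Comparing it with $PA_k$ gives the first bound.

For the second, let $\sigma=\sigma_{k+1}$ and $\eta=\|E\|_2$. Split $AA^T-\sigma^2I=\Delta-\Gamma$ into its positive and negative parts. Then $\Delta\Gamma=0$ and $0\preceq\Gamma\preceq\sigma^2I$. Let $\Pi$ project onto the range of $\Delta$. Both $\Delta$ and $\sigma^2\Pi$ are $\preceq A_kA_k^T$, so
$$\|(I-P)\Delta^{1/2}\|_2\le\eta,\qquad\sigma\|(I-P)\Pi\|_2\le\eta .\tag{5.1}$$

We have $\tilde A_k=P_kA$, where $P_k$ projects onto $k$ leading eigenvectors of $PAA^TP$ in the range of $Q$. If $Q$ has at most $k$ columns, then $P_k=P$. Let $U$ hold the remaining orthonormal eigenvectors in the range of $Q$, so that $P=P_k+UU^T$. By interlacing, their eigenvalues are at most $\sigma^2$. Hence
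$$P(\Delta-\Gamma)U=-U\Lambda\qquad\text{for some }\Lambda\succeq0.\tag{5.2}$$

We claim that $s:=\|\Delta^{1/2}U\|_2$ satisfies $s^2\le2\eta^2$. Assume $s>0$, and choose unit vectors $u,v$ with $\Delta^{1/2}Uv=su$ and $U^T\Delta^{1/2}u=sv$. Put
$$y=\Delta^{1/2}u,\qquad a=\|Py\|_2,\qquad b^2=v^T\Lambda v .$$
Then $\Delta Uv=sy$, $U^Ty=sv$, $\Gamma y=0$ and $a\ge s$. Apply (5.2) to $v$, and take inner products with $y$ and with $Uv$. This gives
$$s(a^2+b^2)=-y^T(I-P)\Gamma Uv,\qquad v^TU^T\Gamma Uv=s^2+b^2 .$$
The second identity yields $\|\Gamma Uv\|_2\le\sigma\sqrt{a^2+b^2}$. The two bounds in (5.1) yield
$$\sigma\|(I-P)y\|_2\le\eta\|y\|_2\le\eta\sqrt{a^2+\eta^2}.$$
Substituting into the first identity gives $s^2(a^2+b^2)\le\eta^2(a^2+\eta^2)$. Since $a\ge s$, we get $s^2\le\eta^2+\eta^4/s^2$, which implies the claim.

Finally, $AA^T\preceq\sigma^2I+\Delta$ and $I-P_k=UU^T+(I-P)$. Therefore
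$$\|(I-P_k)A\|_2^2\le\sigma^2+\|\Delta^{1/2}(I-P_k)\Delta^{1/2}\|_2\le\sigma^2+s^2+\eta^2\le\sigma^2+3\eta^2.\qquad∎$$

### 5.2. Proof of Theorem 2.1

#### 5.2.1. Choice of parameters

Let $p=\lceil\ln(r/\delta)\rceil$, $x=r/r_0$ and $\ell=\ln(k/\delta)$. We have $1\le\ell\le k+L\le k/\delta$, so
$$\ln(r/\delta)=\ln x+\ln(k+L)+\ln\ell+L\le\ln x+3\ell .$$
It follows that
$$p(k+p)\le\frac{(5+\ln x)^2}x\,r .\tag{5.3}$$
By taking $C$ large, we can thus make $p(k+p)/r$ smaller than any given absolute constant.

Let $K$ be the constant of Lemma 4.6, and set $c=1/(16K)$. Since $p\le2\ln(r/\delta)$, for $C$ large we have
$$d\ge2(k+p),\qquad d\gtrsim r/p,\qquad p(d+p)\le r/(4K).$$
We also record that
$$(d-k)\sigma_{d+1}^2+\tau_d^2\le\tau_k^2,\qquad\text{and hence}\qquad\sigma_{d+1}^2\lesssim p\,\tau_k^2/r .\tag{5.4}$$

#### 5.2.2. Two applications of Lemma 4.6

Let $P=YY^\dagger$. Note that $(I-P)AW=0$ whenever the columns of $W$ lie in $\operatorname{range}(\Theta^T)$. Define
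$$\lambda=\sigma_{d+1}^2+\frac{4K}r\tau_d^2,\qquad B_1=\lambda^{-1/2}(A-A_d)^T,\qquad B_2=[v_{k+2},\dots,v_d,\ B_1],$$
with $B_1=0$ if $\lambda=0$. Both $B_1$ and $B_2$ have spectral norm at most $1$. Moreover
$$\|B_1\|_F^2\le\frac r{4K},\qquad\|B_2\|_F^2\le d+\frac r{4K}\le\frac r{2K}.$$
So Lemma 4.6 applies to the pairs $(V_d,B_1)$ and $(V_{k+1},B_2)$. It provides matrices $W_1$ and $W_2$ except with probability $6e^{-2p}\le\delta$. We work on this event from now on.

Since $V_d^TW_1=I$, we have $AW_1=AV_d+\sqrt\lambda\,B_1^TW_1$. Multiplying by $I-P$ gives $\|(I-P)AV_d\|_2\le\sqrt\lambda$. Every $w\in\mathbb R^n$ satisfies $Aw=AV_dV_d^Tw+\sqrt\lambda\,B_1^Tw$, so
$$\|(I-P)Aw\|_2^2\le2\lambda\big(\|V_d^Tw\|_2^2+\|B_1^Tw\|_2^2\big).\tag{5.5}$$

Now take $w=(V_{k+1}-W_2)y$ for $y\in\mathbb R^{k+1}$. Then $(I-P)Aw=(I-P)AV_{k+1}y$. Also $V_{k+1}^Tw=0$, so the bracket in (5.5) equals $\|B_2^Tw\|_2^2=\|B_2^TW_2y\|_2^2$. Therefore
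$$e_\xi:=\|(I-P)A_{k+1}\|_\xi^2\le2\lambda\|B_2^TW_2\|_\xi^2\lesssim\frac{k_\xi\,\lambda\|B_2\|_F^2+\lambda\,p(k+p)}r .$$
By (5.4) and the choice of $d$,
$$\lambda\|B_2\|_F^2\le(d-k)\lambda+\tau_d^2\le2\tau_k^2,\qquad\lambda\,p(k+p)\le p(k+p)\sigma_{d+1}^2+\tau_k^2 .$$
We conclude that
$$e_\xi\lesssim\frac{k_\xi\tau_k^2+p(k+p)\sigma_{d+1}^2}r .\tag{5.6}$$
Since the range of $Q$ contains that of $Y$, we also have
$$\|(I-QQ^T)A_k\|_\xi^2\le\|(I-P)A_k\|_\xi^2\le e_\xi .\tag{5.7}$$

#### 5.2.3. Frobenius norm bounds

By (5.4) and $p^2\le r$, we have $pk\,\sigma_{d+1}^2\lesssim k\tau_k^2$. So (5.6) gives, for an absolute constant $C_1$,
$$e_F\le C_1\big(k\tau_k^2+p^2\sigma_{d+1}^2\big)/r .$$

For (i), split $A=A_{k+1}+(A-A_{k+1})$ to get
$$\|(I-P)A\|_F^2\le e_F+\tau_k^2-\sigma_{k+1}^2 .$$
By (5.3) we may assume $C_1p^2\le r$. The term $-\sigma_{k+1}^2$ then cancels $C_1p^2\sigma_{d+1}^2/r$, and (i) follows.

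For (ii), Lemma 5.1 and (5.7) give $\|A-\tilde A_k\|_F^2\le\tau_k^2+e_F$. By (5.4),
$$p^2\sigma_{d+1}^2/r\lesssim p^3\tau_k^2/r^2 .$$
Since $p^3\lesssim L^3+(1+\ln r)^3\lesssim L^3+r$, bound (ii) follows.

#### 5.2.4. Spectral norm bounds

The bracket in (5.5) is at most $\|w\|_2^2$. Hence $\|(I-P)A\|_2^2\le2\lambda$, which is (iii).

For (iv), Lemma 5.1 and (5.7) give $\|A-\tilde A_k\|_2^2\le\sigma_{k+1}^2+3e_2$. In view of (5.6), it remains to show that
$$p(k+p)\sigma_{d+1}^2\lesssim r_0\sigma_{d+1}^2+\tau_k^2 .$$
If $r\le(k/\delta)^2$, then $p\lesssim\ell\le k+L$, so $p(k+p)\lesssim r_0$. Otherwise $k\le\sqrt r$ and $p\lesssim\ln r$, and (5.4) gives
$$p(k+p)\sigma_{d+1}^2\lesssim p^2(k+p)\tau_k^2/r\lesssim\tau_k^2 .$$

For the forward errors, write $A_k-PA=(I-P)A_k-P(A-A_k)$. The two terms have orthogonal row spaces, so
$$\|A_k-PA\|_\xi^2\le\|A-A_k\|_\xi^2+e_\xi .$$
The bounds on $e_\xi$ above complete the proof. ∎

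### 5.3. Proof of Theorem 3.1

Let $P=YY^\dagger$. If $A$ is symmetric and invertible and $u\in\ker\Theta$ is a unit vector, then $A^{-1}u$ is orthogonal to the range of $Y$. Hence
$$\|(I-P)A\|_2\ge1/\|A^{-1}u\|_2 .\tag{5.8}$$

We combine two known obstructions. The first is coupon collecting [12, 20]. The second is accidental alignment of the random signs, which also underlies lower bounds for fast Johnson–Lindenstrauss maps [2].

**Lemma 5.2.** *There is an event depending only on $R$, of probability greater than $\delta^{3/4}$, on which $\ker\Theta$ contains a unit vector $u$ supported on the first $t$ coordinates. Given $R$, these $t$ coordinates of $u$ are independent and uniform on $\{\pm t^{-1/2}\}$.*

*Proof.* Note that $t\le16r\le n$. The first $t$ columns of $H_n$ consist of $n/t$ stacked copies of $H_t$. So the row indices fall into $t$ classes of equal size, one for each row $h$ of $H_t$. If $R$ misses a class, take the first such class. Then $u=t^{-1/2}D(h,0)^T$ has the stated properties, because the rows of $H_t$ are orthogonal.

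A given class is missed with probability
$$q=\prod_{i=0}^{r-1}\Big(1-\frac{n/t}{n-i}\Big)\ge\Big(1-\frac{16}{15t}\Big)^r\ge e^{-4r/t}\ge\sqrt{\delta/r}.$$
Two given classes are both missed with probability at most $q^2$. By the second moment method, some class is missed with probability at least $tq/(1+tq)\ge\frac12\min\{1,tq\}$. Using $\ln y\le2y^{1/4}$, we get
$$tq\ge\frac{8\sqrt{r\delta}}{\ln(r/\delta)}\ge4\delta^{3/4}.$$
The lemma follows because $\delta^{3/4}<1/2$. ∎

Let $s=\lfloor L/(4\ln2)\rfloor$, so that $2^{-s}\ge\delta^{1/4}$ and $k+s\ge(k+L)/4$. Put $\kappa=\min\{t,k+s\}$. Let $\Pi$ be the rank-$k$ projector onto the span of $e_1,\dots,e_{k-1}$ and the indicator vector of $\{k,\dots,\max\{k,\kappa\}\}$.

Given the event of Lemma 5.2, the at most $s+1$ entries $u_i$ with $k\le i\le\kappa$ share one sign with probability at least $2^{-s}$. Therefore, with probability greater than $\delta$,
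$$\ker\Theta\ \text{contains a unit vector $u$, supported on the first $t$ coordinates, with }\ \|\Pi u\|_2^2=\kappa/t .\tag{5.9}$$

**Part (a).** If $r<k$, the range of $\Pi$ always contains a unit vector of $\ker\Theta$. Suppose instead that $k\le r\le r_0/64$. Then $k+L\ge8$, since $r_0\le(k+L)^2$. So
$$t\le\max\{2,\ 16r/\ln(r/\delta)\}\le(k+L)/4\le k+s .$$
Thus $\kappa=t$, and the vector $u$ in (5.9) lies in the range of $\Pi$. In either case take $A=\mu\Pi+(I-\Pi)$ with $\mu>1$. Then $\tau_k\le\sqrt n$, while (5.8) gives $\|(I-P)A\|_2\ge\mu$. Choose $\mu>M\sqrt n$.

**Part (b).** We use the familiar two-level spectrum (compare [10]). Let $A=\operatorname{diag}(\sqrt{n/r}\,I_k,\ I_{n-k})$, so that $\sigma_{k+1}=1$ and $\tau_k^2=n-k$. Let $U$ be an orthonormal basis of $\ker\Theta$, and let $J$ consist of its first $k$ rows. The orthogonal complement of the range of $Y$ is the range of $A^{-1}U$. Hence
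$$A(I-P)A=U(U^TA^{-2}U)^{-1}U^T,\qquad U^TA^{-2}U=I-(1-r/n)J^TJ .$$
Every row of $U$ has squared norm $1-r/n$, because $UU^T=I-(r/n)\Theta^T\Theta$. So the $k$ smallest eigenvalues of $U^TA^{-2}U$ have mean $1-(1-r/n)^2\le2r/n$, and the other $n-r-k$ equal $1$.

By convexity of $y\mapsto1/y$, the $k$ largest squared singular values of $(I-P)A$ sum to at least $kn/(2r)$. The next $n-r-k$ equal $1$. It follows that
$$\|(I-P)A\|_2^2\ge\frac n{2r}\ge1+\frac n{4r},\qquad\|(I-P)A\|_F^2\ge n-k+\frac{kn}{2r}-r .$$
These are the two claims about $YY^\dagger A$.

The singular values of $A-\tilde A_k$ dominate those of $(I-P)A$. By Weyl's inequality, its first $n-k$ singular values are at least $1$. Hence
$$\|A-\tilde A_k\|_F^2\ge\frac{kn}{2r}+n-2k\ge n-k+\frac{kn}{4r}.$$

**Part (c).** By (5.3), $r/\ln(r/\delta)\ge k+L$. So $\kappa=k+s<t\le16r/\ln(r/\delta)$. Let $\Pi_t$ project onto the first $t$ coordinates, and take
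$$A=2\Pi+(\Pi_t-\Pi)+n^{-1/2}(I-\Pi_t).$$
Then $\sigma_{k+1}=1$ and $\tau_k^2\le t$. On the event (5.9) we have $\|A^{-1}u\|_2^2=1-3\kappa/(4t)$. By (5.8),
$$\|A-\tilde A_k\|_2^2-1\ge\frac{3\kappa}{4t}\ge\frac{3(k+L)\ln(r/\delta)}{256\,r}\ge\frac{r_0}{100\,r}.$$
Weyl's inequality, applied to all singular values of $A-\tilde A_k$ except the first, gives
$$\|A-\tilde A_k\|_F^2-\tau_k^2\ge\|A-\tilde A_k\|_2^2-\sigma_{k+1}^2 .$$
The Frobenius claim follows from $\tau_k^2\le16r/L$ and $r_0\ge L^2$.

**Part (d).** Let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ and $j=\max\{t,r\}$. Let $\omega=\sigma_t^2+\min\{\sigma_1^2,\tau_t^2/r\}$. Note that $\tau_t^2\le r\sigma_t^2+\tau_j^2$.

If $\tau_j^2\le4r\sigma_t^2$, then $\omega\le6\sigma_t^2$. For $A=\Sigma$, Lemma 5.2 and (5.8) give $\|(I-P)A\|_2\ge\sigma_t$ with probability greater than $\delta$.

Now suppose $\tau_j^2>4r\sigma_t^2$. Then $\omega\le2\min\{\sigma_1^2,\tau_j^2/r\}$ and $\tau_j^2>4\sigma_{j+1}^2$. We reduce to a Gaussian sketch, for which lower bounds of this type appear in [13]. Take $A=\Sigma O^T$ with $O$ a Haar orthogonal matrix. The range of $O^T\Theta^T$ is then uniformly distributed. So the error has the same law as that of $\Sigma$ sketched by an $r\times n$ standard Gaussian matrix $G$.

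Write $G\Sigma=[\sigma_1g,\ M]$, where $g$ is the first column of $G$. The vector $y=(\sigma_1^{-1},\,-M^\dagger g)$ satisfies $G\Sigma y=0$ and $\|\Sigma y\|_2\ge1$. So the squared error is at least $1/\|y\|_2^2$.

Let $\zeta$ be the squared distance from one row of $M$ to the span of the others. Then
$$\mathbb E\|M^\dagger g\|_2^2=\mathbb E\operatorname{tr}(MM^T)^{-1}=r\,\mathbb E\,\zeta^{-1}.$$
Given the other rows, $\zeta$ is a quadratic form in a standard Gaussian vector. Its matrix is $\operatorname{diag}(\sigma_2^2,\dots,\sigma_n^2)$ minus a positive semidefinite matrix of rank $r-1$. By Weyl's inequality, its eigenvalues dominate $\sigma_{r+1}^2,\sigma_{r+2}^2,\dots$. Since $\ln(1+2xw)$ is concave in $w$,
$$\mathbb E\,\zeta^{-1}\le\int_0^\infty\prod_{i>j}(1+2x\sigma_i^2)^{-1/2}\,dx\le\int_0^\infty(1+2x\sigma_{j+1}^2)^{-\tau_j^2/(2\sigma_{j+1}^2)}\,dx=\frac1{\tau_j^2-2\sigma_{j+1}^2}\le\frac2{\tau_j^2}.$$
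By Markov's inequality, $\|y\|_2^2\le\sigma_1^{-2}+4r/\tau_j^2\le10/\omega$ with probability at least $1/2$. By Fubini's theorem, some fixed $O$ has squared error at least $\omega/10$ with probability at least $1/2>\delta$ over $\Theta$. ∎
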